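\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\bPhi}{\bar{\Phi}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Confidence Sets Based on Two-Stage Least Squares:
Perfect Endogeneity Is Least Favorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stock--Yogo size tables and the $tF$ confidence interval for instrumental
variables regression are calibrated at perfect endogeneity. That this
configuration is least favorable has been conjectured on numerical grounds. We
prove the conjecture for every Wald confidence set whose critical value is a
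nonincreasing function of the first-stage $F$-statistic, for any number of
instruments and endogenous regressors. In particular, the $tF$ interval is valid
at every degree of endogeneity. We then treat the conventional $95\%$ and $99\%$
intervals for one endogenous regressor when instrument strength is bounded from
below. With four or more instruments, the infimal coverage probability is always
attained at perfect endogeneity and at the lower bound. With fewer instruments
this is shown for explicit ranges of the bound. The results justify the
Stock--Yogo size table for one endogenous regressor, apart from its $20\%$ and
$25\%$ entries for a single instrument, which are not covered.

\emph{MSC Subject Classifications:} Primary 62F25; secondary 62P20.

\emph{Keywords:} weak instruments, two-stage least squares, confidence set,
coverage probability, least favorable parameter, $tF$ procedure.
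\end{abstract}

\section{Introduction}

Inference in linear instrumental variables regression is usually based on the
two-stage least squares (TSLS) estimator and its standard error. Such inference
can fail badly if the instruments are weak (Dufour (1997), Staiger and Stock
(1997)). The coverage probability of the Wald confidence set then depends on two
nuisance parameters: the strength $\lambda$ of the instruments, and the degree of
endogeneity $\rho$, which is the correlation between the structural and the
first-stage errors.

Two widely used remedies rely on the first-stage $F$-statistic. Stock and Yogo
(2005) tabulate how strong the instruments must be for the nominal $5\%$ Wald
test to have size at most $10\%$, $15\%$, $20\%$, or $25\%$. Their threshold
$16.38$ for a single instrument is the best known entry. Lee, McCrary, Moreira,
and Porter (2020, 2022) instead let the critical value depend on $F$, which leads
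to the $tF$ interval. Both constructions require the worst case over $\rho$, and
both take it to be $\Vert\rho\Vert=1$. Stock and Yogo report this as a finding of
their numerical analysis. Lee et al.\ calibrate their critical values at
$|\rho|=1$, and support the extension to other values of $\rho$ by numerical
integration and by analytical results confined to parts of the parameter space.
Further numerical evidence is given in Angrist and Koles\'{a}r (2024). As far as
we know, no proof is available for either construction. [Lee et al.\ (2023)
obtain different intervals whose critical values use information beyond $F$.
Their result does not concern the rules studied here.]

The present paper supplies proofs. We show first that perfect endogeneity is
least favorable for \emph{every} critical value that is nonincreasing in $F$,
whatever the level, the number of instruments, and the number of endogenous
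regressors. This settles the question for the $tF$ interval and for all threshold
rules. We then consider the harder situation of the Stock--Yogo table, where the
instrument strength is bounded from below, and determine the infimal coverage
probability for one endogenous regressor.

The method parallels that of P\"{o}tscher and Schneider (2010), who study intervals
centered at penalized estimators. They solve a tractable case by inverting a
nonlinear function of a Gaussian vector. For soft-thresholding with unknown
variance they then condition on an independent statistic, which exhibits the
coverage probability as a mixture of tractable cases, bound the integrand by its
infimum, and show that this bound is reached at the boundary of the parameter
space. In our problem the tractable case is $\Vert\rho\Vert=1$, and we condition
on the statistic used by Moreira (2003) to construct similar tests. The new
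observation is that, after rescaling, this statistic plays the role of the
\emph{instrument strength} in a perfectly endogenous model. Under a lower bound on
the strength, the integrand can no longer be replaced by its infimum. We replace
it by a tangent harmonic function, a device familiar from optimal stopping (Dynkin
(1963)).

Section 2 describes the model. Unrestricted instrument strength is the subject of
Section 3, and strength bounded from below that of Section 4. The Appendix
contains the proofs and the auxiliary lemmata.

\section{The Model and Confidence Sets}

Suppose there are $n$ endogenous regressors and $K\geq n$ instruments. Like Stock
and Yogo (2005) and Lee et al.\ (2022), we work in the weak-instrument limit of
Staiger and Stock (1997), and all our statements refer to this Gaussian model.
The parameters are $\lambda\in\mathbb{R}^{K\times n}$ and $\rho\in\mathbb{R}^{n}$
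with $\Vert\rho\Vert\leq1$. The rows $(U_{j},V_{j})$ of the $K\times(1+n)$ matrix
$(U,V)$ are independent centered normal vectors with
$\operatorname{Var}U_{j}=1$, $\operatorname{Var}V_{j}=I_{n}$, and
$\operatorname{Cov}(V_{j},U_{j})=\rho$. Put
\[
\xi=\lambda+V,\qquad b=(\xi'\xi)^{-1}\xi'U .
\]
Here $\xi$ is the standardized first-stage coefficient, $\lambda'\lambda$ is the
concentration matrix, and $b$ is the standardized error of the TSLS estimator.
The Wald statistic at the true parameter and the first-stage (Cragg--Donald)
statistic are
\begin{equation}
W=\frac{U'\xi(\xi'\xi)^{-1}\xi'U}{1-2\rho'b+b'b},\qquad
F=\frac{\operatorname{mineig}(\xi'\xi)}{K}. \label{WF}
\end{equation}
We set $W=\infty$ if the denominator vanishes. [The limit (\ref{WF}) presupposes
homoskedastic errors. For $K=n=1$ it also applies under heteroskedasticity or
clustering when robust standard errors are used; see Lee et al.\ (2022).]

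For a nonincreasing function $c:[0,\infty)\rightarrow[0,\infty]$, consider the
confidence set consisting of all coefficient vectors whose Wald statistic is at
most $c(F)^{2}$. If $n=1$, this is the TSLS estimate plus or minus $c(F)$
standard errors. Its coverage probability is
\[
p(\rho,\lambda;c)=P_{\rho,\lambda}\left(W\leq c(F)^{2}\right).
\]
Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
and let $\bPhi=1-\Phi$. For a constant $c>0$ and $x>0$ we write
\[
\Delta=\sqrt{x^{2}+4cx},\qquad u(x)=(\Delta-x)/2,\qquad
\bar{u}(x)=(\Delta+x)/2 .
\]
Thus $u$ and $-\bar{u}$ are the roots of $t(t+x)=cx$. They take the place of the
functions $\gamma^{(\pm)}$ in P\"{o}tscher and Schneider (2010).

\section{Confidence Sets: Unrestricted Instrument Strength}

\subsection{Perfect endogeneity is least favorable}

The basic step is to bound the coverage probability by a mixture of coverage
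probabilities under perfect endogeneity.

\begin{proposition}
\label{mix}Let $c$ be nonincreasing. Suppose $\varrho=\Vert\rho\Vert>0$ and put
$e=\rho/\varrho$. Then
\[
p(\rho,\lambda;c)\geq E\,p\left(e,\lambda(I_{n}-ee')+Ye';c\right),\qquad
Y\sim N\left(\lambda e/\varrho,\;(\varrho^{-2}-1)I_{K}\right).
\]
\end{proposition}

This leads to our first main result.

\begin{theorem}
\label{main}For every $K\geq n\geq1$, every nonincreasing $c$, and every unit
vector $e$,
\[
\inf_{\Vert\rho\Vert\leq1}\inf_{\lambda}p(\rho,\lambda;c)
=\inf_{\Vert\rho\Vert<1}\inf_{\lambda}p(\rho,\lambda;c)
=\inf_{\lambda}p(e,\lambda;c).
\]
\end{theorem}

The middle expression shows that calibration at perfect endogeneity is not
conservative, even if singular error covariances are excluded from the model. No
continuity of $c$ is required, so the theorem applies equally to rounded or
interpolated tables of critical values, as long as they are monotone.

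\subsection{The $tF$ interval and threshold rules}

Let $K=n=1$. For $\rho=1$ and $\lambda=y>0$ we have $W=\xi^{2}(\xi-y)^{2}/y^{2}$
with $\xi\sim N(y,1)$. Validity thus becomes a property of a single normal
variable.

\begin{corollary}
\label{tF}Let $K=n=1$ and let $c$ be nonincreasing. Then
$p(\rho,\lambda;c)\geq1-\alpha$ holds for all $\rho$ and $\lambda$ if and only if
\begin{equation}
P\left(|\xi|\,|\xi-y|>y\,c(\xi^{2})\right)\leq\alpha
\quad\text{for }\xi\sim N(y,1)\text{ and every }y>0. \label{one}
\end{equation}
\end{corollary}

The $tF$ critical value function of Lee et al.\ (2022) is constructed to be
nonincreasing and to satisfy (\ref{one}). We take this construction and its
numerical tabulation from their paper. Corollary \ref{tF} provides the missing
step: \emph{the $tF$ interval has coverage probability at least $1-\alpha$ at
every degree of endogeneity.} The same conclusion applies to their rule of using
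$1.96$ when $F>104.7$ and reporting the whole line otherwise.

For many threshold rules the infimum has a closed form. Lee et al.\ obtained the
expression below under $|\rho|=1$. Put
\[
\varepsilon(c)=\bPhi\left(2(\sqrt{2}-1)c\right)+\bPhi(c).
\]

\begin{proposition}
\label{thr}Let $K=n=1$ and $c_{0},f>0$. Let $c(F)=c_{0}$ for $F>f^{2}$ and
$c(F)=\infty$ otherwise. If
\[
s=\bPhi\left(\frac{c_{0}f}{c_{0}+f}\right)
+\bPhi\left(f+\frac{f^{2}}{c_{0}+f}\right)
\]
is not smaller than $\varepsilon(c_{0})$, then
$\inf_{\rho,\lambda}p(\rho,\lambda;c)=1-s$.
\end{proposition}

For the rule of thumb $F>10$, the infimal coverage probability over the entire
parameter space is therefore $0.887$ if $c_{0}=1.96$ and $0.950$ if $c_{0}=3.43$
(to three decimals).

\section{Confidence Intervals: Instrument Strength Bounded from Below}

In this section $n=1$ and the critical value $c$ is a constant. The coverage
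probability then depends only on $|\rho|$ and $\Vert\lambda\Vert$. Write
\[
A(y)=p(1,\lambda;c)\quad\text{for }\Vert\lambda\Vert=y .
\]
The size table of Stock and Yogo (2005) presupposes that
\begin{equation}
\inf_{|\rho|\leq1}\;\inf_{\Vert\lambda\Vert\geq\ell}p(\rho,\lambda;c)=A(\ell)
\label{SY}
\end{equation}
holds at the relevant thresholds $\ell$. This does not follow from Theorem
\ref{main}, because $\Vert Y\Vert$ in Proposition \ref{mix} falls below $\ell$
with positive probability. However, the mean of $Y$ is inflated by the factor
$1/|\rho|$. We show that the gain from this inflation outweighs the loss from the
spread of $Y$.

\subsection{Several instruments}

\begin{theorem}
\label{several}Suppose $1.95\leq c\leq2.7$.

(a) If $K\geq4$, then $A$ is strictly increasing and (\ref{SY}) holds for every
$\ell>0$.

(b) If $K=2$ or $K=3$, then (\ref{SY}) holds for $0<\ell\leq7c/2$.
\end{theorem}

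The range of $c$ includes the critical values for the levels $95\%$ and $99\%$.

\subsection{A single instrument}

For $K=1$ some restriction on $\ell$ is unavoidable, since $A$ is not monotone
(Lee et al.\ (2020), Section 3.1). The proof also needs a sharper form of
Proposition \ref{mix}, given in Lemma \ref{shift} in the Appendix.

\begin{theorem}
\label{single}Suppose $K=1$, $c=\Phi^{-1}(0.975)$, and $1.3\leq\ell\leq3$. Then
(\ref{SY}) holds, and $A(\ell)=\Phi(u(\ell))-\Phi(-\bar{u}(\ell))$.
\end{theorem}

The values of $1-A(\ell)$ over this range include the interval $[0.089,0.15]$.

\subsection{Discussion}

Consider Table 5.2 of Stock and Yogo (2005) for one endogenous regressor. An
entry $q$ corresponds to the threshold $\ell$ for which $Kq$ is the $95\%$
quantile of the noncentral $\chi_{K}^{2}(\ell^{2})$ distribution. In particular,
$\ell\leq\sqrt{Kq}-1.64$. Theorem \ref{several}(a) covers all entries with
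$K\geq4$. For $K=2$ and $K=3$ the largest entries are $19.93$ and $22.30$, which
give $\ell<6.6<7c/2$, so Theorem \ref{several}(b) covers these rows as well. For
$K=1$ the entries $16.38$ and $8.96$ correspond to $\ell\approx2.40$ and
$\ell\approx1.35$, and Theorem \ref{single} applies. In all these cases the
worst-case size is exactly $1-A(\ell)$, so that the only inaccuracy left in the
table is the simulation error in evaluating $A$.

The two remaining entries ($K=1$, sizes $20\%$ and $25\%$) have $\ell<1$ and are
not covered by our argument. We also make no claim about the Stock--Yogo tables
for $n\geq2$. For $n\geq2$, Theorem \ref{main} applies only to the unrestricted
problem of Section 3.

\appendix

\section{Appendix}

We use the following elementary facts. The functions $u$ and $\bar{u}$ are
increasing, with
\[
u<c,\qquad u\bar{u}=cx,\qquad
u'=\frac{c-u}{\Delta}=\frac{u^{2}}{x\Delta},\qquad
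\bar{u}'=\frac{c+\bar{u}}{\Delta}=\frac{\bar{u}^{2}}{x\Delta},\qquad
\frac{\Delta'}{\Delta}\leq\frac{1}{x}.
\]
Put $\tau=x/\Delta$ and $\zeta_{j}=x\Delta/4-j\artanh\tau$. Since
$\bar{u}/u=e^{2\artanh\tau}$ and $u^{2}+\bar{u}^{2}=x^{2}+2cx$,
\begin{equation}
u^{j}e^{-u^{2}/2}+\bar{u}^{j}e^{-\bar{u}^{2}/2}
=2(cx)^{j/2}e^{-x^{2}/4-cx/2}\cosh\zeta_{j},\qquad
\zeta_{j}'=\frac{\tau}{2}\left(x+3c-\frac{j}{x}\right). \label{cosh}
\end{equation}
For $x>4c$ put $\tilde{\Delta}=\sqrt{x^{2}-4cx}$, $v=(x-\tilde{\Delta})/2$, and
$\bar{v}=(x+\tilde{\Delta})/2$. These are the roots of $t(x-t)=cx$, and
$c<v<\bar{v}<\bar{u}$.

\bigskip

\noindent\textbf{Proof of Proposition \ref{mix}: }Define
\[
D=I_{n}-(1-\varrho)ee',\qquad Y=(\xi e-\varrho U)/\varrho,\qquad
V^{\ast}=V(I_{n}-ee')+Ue'.
\]
Then $Y$ has the stated distribution. It is uncorrelated with, and hence
independent of, $(U,V^{\ast})$. The pair $(U,V^{\ast})$ is distributed as $(U,V)$
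is when $\rho=e$. Moreover,
\[
\xi^{\ast}:=\xi D^{-1}=\lambda^{\ast}+V^{\ast},\qquad
\lambda^{\ast}=\lambda(I_{n}-ee')+Ye'.
\]
Let $b^{\ast}$, $W^{\ast}$, $F^{\ast}$ be computed from $(\xi^{\ast},U)$ with $e$
in place of $\rho$. Conditionally on $Y$, these statistics follow the model with
parameters $(e,\lambda^{\ast})$.

The matrices $\xi$ and $\xi^{\ast}$ have the same column space, so $W$ and
$W^{\ast}$ have the same numerator. From $b=D^{-1}b^{\ast}$ and
$\Vert D\Vert\leq1$ we get $\rho'b=e'b^{\ast}$ and $b'b\geq b^{\ast\prime}b^{\ast}$.
Hence $W\leq W^{\ast}$. From
$(\xi^{\ast\prime}\xi^{\ast})^{-1}=D(\xi'\xi)^{-1}D$ we get $F\leq F^{\ast}$. As
$c$ is nonincreasing, $W^{\ast}\leq c(F^{\ast})^{2}$ implies $W\leq c(F)^{2}$.
Taking probabilities conditionally on $Y$ gives the result. $\ \blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main} and Corollary \ref{tF}: }We first
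show that $p$ is upper semicontinuous in $(\rho,\lambda)$. Realize
$V=U\rho'+G(I_{n}-\rho\rho')^{1/2}$, where $G$ is a standard normal matrix
independent of $U$. At any given parameter value, $\xi$ has full rank and the
numerator of $W$ is positive almost surely. Hence $(W,F)$ is almost surely
continuous at that value, as a map into $[0,\infty]\times[0,\infty)$. Since $F$
has no atoms, it is almost surely a continuity point of $c$. Fatou's lemma applied
to the event $\{W>c(F)^{2}\}$ gives the claim.

By orthogonal invariance, $p_{\ast}=\inf_{\lambda}p(e,\lambda;c)$ does not depend
on the unit vector $e$. Proposition \ref{mix} gives
$p(\rho,\lambda;c)\geq p_{\ast}$ for $\rho\neq0$, and semicontinuity extends this
to $\rho=0$. Semicontinuity also gives
$p(e,\lambda;c)\geq\limsup_{\varrho\uparrow1}p(\varrho e,\lambda;c)$, which proves
the theorem. The corollary follows because $p(1,y;c)=p(1,-y;c)$ and
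$p(1,0;c)\geq\limsup_{y\downarrow0}p(1,y;c)$. $\ \blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{thr}: }Write $c$ for $c_{0}$. By
Theorem \ref{main} we may take $\rho=1$ and $\lambda=y\geq0$. The event
$W>c^{2}$ is $|U(y+U)|>cy$. It is the union of $\{U>u(y)\}$, $\{U<-\bar{u}(y)\}$,
and, only if $y>4c$, of $\{-\bar{v}(y)<U<-v(y)\}$. Since $\bar{v}<\bar{u}$, $v>c$,
and $u(4c)=2(\sqrt{2}-1)c$,
\begin{equation}
P(|U(y+U)|>cy)\leq\bPhi(u(y))+\bPhi(v(y))\leq\varepsilon(c)
\quad\text{for }y>4c. \label{far}
\end{equation}
The first two events, intersected with $\{|\xi|>f\}$, have total probability
\[
\bPhi\left(\max(f,\bar{u}(y))-y\right)+\bPhi\left(\max(f,u(y))+y\right).
\]
We have $\bar{u}(y)=f$ at $y_{1}=f^{2}/(c+f)$. For $y\leq y_{1}$ the display
equals $P(|\xi|>f)$, which increases in $y$. For $y\geq y_{1}$ both terms
decrease. The maximum is the value at $y_{1}$, which is $s$. Together with
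(\ref{far}) and $s\geq\varepsilon(c)$, this proves the result. $\ \blacksquare$

\bigskip

For the proof of Theorem \ref{several} let $K\geq2$ and $\nu=(K-3)/2$. Define
\[
P_{j}=\frac{\bar{u}^{j}e^{-u^{2}/2}}{\Delta},\qquad
\bar{P}_{j}=\frac{u^{j}e^{-\bar{u}^{2}/2}}{\Delta},\qquad
N_{j}=\frac{\bar{v}^{j}e^{-v^{2}/2}+v^{j}e^{-\bar{v}^{2}/2}}{\tilde{\Delta}}
\boldsymbol{1}(x>4c),
\]
and
\begin{align*}
M_{1}(x)&=c^{2}x^{2}e^{x^{2}/2}(P_{K-3}+\bar{P}_{K-3}-N_{K-3}),\\
M_{2}(x)&=x^{-1}e^{x^{2}/2}(P_{K}-\bar{P}_{K}-N_{K}).
\end{align*}
Both functions are locally integrable, and both are positive on $(0,4c)$. Write
\[
I_{\gamma}[M](y)=\int_{0}^{y}(y^{2}-x^{2})^{\gamma}M(x)\,dx,\qquad a=7c/2 .
\]

\noindent\textbf{Proof of Theorem \ref{several}: }Put
$J(y)=y^{K-1}e^{y^{2}/2}A'(y)$ for $y\neq4c$. By Lemma \ref{deriv} below, $J$ is
a positive multiple of $I_{\nu}[M_{1}]+I_{\nu+1}[M_{2}]$.

Step 1: We show that
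\begin{equation}
J(\ell)>0,\qquad J(y)\leq J(\ell)\text{ for }y\leq\ell,\qquad
J(y)\geq J(\ell)\text{ for }y\geq\ell. \label{cross}
\end{equation}
For $\gamma>-1/2$, the beta integral and Fubini's theorem show that
$I_{\gamma}[M](y)$ is a positive multiple of
$\int_{0}^{y}(y^{2}-z^{2})^{\gamma-1/2}I_{-1/2}[M](z)\,z\,dz$. Lemma \ref{pos}
therefore gives
\begin{equation}
I_{\gamma}[M_{i}\boldsymbol{1}_{(a,\infty)}]\geq0\quad\text{and}\quad
I_{\gamma}[M_{i}]>0\qquad(\gamma\geq-1/2,\ i=1,2). \label{posall}
\end{equation}
For $\gamma\geq1/2$ we have
$I_{\gamma}[M_{i}](y)=2\gamma\int_{0}^{y}I_{\gamma-1}[M_{i}](z)\,z\,dz$, which is
thus strictly increasing. If $K\geq4$, it follows that $J$ extends to a positive
and strictly increasing function on $(0,\infty)$. This proves (\ref{cross}) and
the monotonicity of $A$ in case (a).

In case (b), $I_{\nu+1}[M_{2}]$ is still increasing. It remains to show that
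$I_{\nu}[M_{1}]$ is increasing on $(0,a]$ and is at least $I_{\nu}[M_{1}](a)$ on
$(a,\infty)$. For $K=3$ we have $\nu=0$, and this follows from (\ref{posall}). For
$K=2$,
\[
I_{-1/2}[M_{1}](y)=\int_{0}^{1}(1-\mu^{2})^{-1/2}M_{1}(y\mu)\,d\mu ,
\]
which is increasing on $(0,a]$ by Lemma \ref{mono}. For $y>a$, Lemma \ref{pos}
bounds this integral from below by the same integral with $M_{1}(\min(y\mu,a))$
in place of $M_{1}(y\mu)$. By Lemma \ref{mono} the latter is at least
$I_{-1/2}[M_{1}](a)$.

Step 2: Let $\psi(y)=\int_{y}^{\infty}t^{1-K}e^{-t^{2}/2}dt$. Since $A'=-J\psi'$,
relation (\ref{cross}) implies
\[
A(y)\geq A(\ell)+J(\ell)\left(\psi(\ell)-\psi(y)\right)\quad\text{for all }y>0 .
\]
For $\rho\neq0$ and $\Vert\lambda\Vert\geq\ell$, Proposition \ref{mix} and Lemma
\ref{harm} now give
\[
p(\rho,\lambda;c)\geq EA(\Vert Y\Vert)
\geq A(\ell)+J(\ell)\left(\psi(\ell)-\psi(\Vert\lambda\Vert)\right)\geq A(\ell).
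\]
The case $\rho=0$ follows by upper semicontinuity. Equality holds for $|\rho|=1$
and $\Vert\lambda\Vert=\ell$. $\ \blacksquare$

\begin{lemma}
\label{harm}Let $0<|\rho|\leq1$ and $\kappa^{2}=\rho^{-2}-1$. If
$Y\sim N(\pm\lambda/|\rho|,\kappa^{2}I_{K})$, then
$E\psi(\Vert Y\Vert)\leq\psi(\Vert\lambda\Vert)$.
\end{lemma}

\begin{proof}
Assume $|\rho|<1$, the other case being trivial. Differentiation in $y$ shows that
\[
2^{K/2}\Gamma(K/2)\,\psi(y)=\int_{1}^{\infty}(w-1)^{K/2-1}e^{-wy^{2}/2}\,\frac{dw}{w}.
\]
We have
$Ee^{-w\Vert Y\Vert^{2}/2}=(1+w\kappa^{2})^{-K/2}e^{-\tilde{w}\Vert\lambda\Vert^{2}/2}$
with $\tilde{w}=w(1+\kappa^{2})/(1+w\kappa^{2})$. Note that
$\tilde{w}-1=(w-1)/(1+w\kappa^{2})$ and
$d\tilde{w}/\tilde{w}=dw/(w(1+w\kappa^{2}))$. Changing variables to $\tilde{w}$,
we find that $E\psi(\Vert Y\Vert)$ is given by the same integral as
$\psi(\Vert\lambda\Vert)$, restricted to $1<\tilde{w}<(1-\rho^{2})^{-1}$.
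\end{proof}

\begin{lemma}
\label{deriv}The function $A$ is continuous on $(0,\infty)$. There is a constant
$C>0$ such that, for $y\neq4c$,
\[
y^{K-1}e^{y^{2}/2}A'(y)=C\left(I_{\nu}[M_{1}](y)+I_{\nu+1}[M_{2}](y)\right).
\]
\end{lemma}

\begin{proof}
Let $\rho=1$, so that $U=\xi-\lambda$. Put $r=\Vert\xi\Vert$,
$\mu=\xi'\lambda/(ry)$, and $x=y\mu$. Then $b=1-x/r$ and
$W=r^{2}(r-x)^{2}/x^{2}$. The density of $(r,\mu)$ is
\[
g=Cr^{K-1}(1-\mu^{2})^{\nu}\exp\left(-(r^{2}+y^{2})/2+ry\mu\right),
\]
and direct differentiation gives
\begin{equation}
\partial_{y}g=-\partial_{r}(\mu g)-\partial_{\mu}\left((1-\mu^{2})g/r\right).
\label{transport}
\end{equation}
Put $x_{\pm}(r)=r^{2}/(r\pm c)$. For given $r$, the event $W\leq c^{2}$ is the
intersection (if $r>c$) or the union (if $r<c$) of $\{y\mu\geq x_{+}(r)\}$ and
$\{y\mu\leq x_{-}(r)\}$. Its boundary in $(0,\infty)\times(-1,1)$ consists of the
curves $\mu=x_{\pm}(r)/y$. Continuity of $A$ follows.

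Both terms on the right of (\ref{transport}) are integrable. Furthermore, $\mu g$
vanishes at $r=0$ and $r=\infty$, and $(1-\mu^{2})g$ vanishes at $\mu=\pm1$.
Leibniz' rule and integration by parts therefore give $A'(y)=B_{+}-B_{-}$, where
\[
B_{\pm}=\int_{|x_{\pm}(r)|<y}
\left[g\cdot\left(\frac{1-\mu^{2}}{r}+\frac{\mu(1-x_{\pm}'(r))}{y}\right)
\right]_{\mu=x_{\pm}(r)/y}dr .
\]
For $y\neq4c$ the curves meet $|\mu|=1$ transversally, so these integrals converge
and are continuous in $y$. Since $1-x_{\pm}'=c^{2}/(r\pm c)^{2}$, the quantity
$y^{K-1}e^{y^{2}/2}B_{\pm}/C$ equals
\[
\int_{|x|<y}r^{K-1}e^{x^{2}/2-(r-x)^{2}/2}
\left[\frac{c^{2}x}{(r\pm c)^{2}}(y^{2}-x^{2})^{\nu}
+\frac{(y^{2}-x^{2})^{\nu+1}}{r}\right]dr,\qquad x=x_{\pm}(r).
\]
Now take $|x|$ as the variable of integration. On all branches
$|r\pm c|=r^{2}/|x|$.
\begin{itemize}
\item On $x_{+}$ we have $r=\bar{u}$, $r-x=u$, and $dr/dx=r^{2}/(x\Delta)$. This
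gives the terms $P_{j}$.
\item On $x_{-}$ with $r<c$ we have $x<0$, $r=u(|x|)$, $r-x=\bar{u}(|x|)$, and
$|dr/dx|=r^{2}/(|x|\Delta)$. This gives the terms $\bar{P}_{j}$.
\item On $x_{-}$ with $r>c$ we have $x\geq4c$ and $\{r,x-r\}=\{v,\bar{v}\}$, with
$|dr/dx|=r^{2}/(x\tilde{\Delta})$. This gives the terms $N_{j}$.
\end{itemize}
Collecting the terms yields the formula.
\end{proof}

\begin{lemma}
\label{mono}For $1.95\leq c\leq2.7$ the function
$c^{2}x^{2}e^{x^{2}/2}(P_{-1}+\bar{P}_{-1})$ is increasing on $(0,\infty)$. For
$K=2$ it coincides with $M_{1}$ on $(0,4c)$.
\end{lemma}

\begin{proof}
By (\ref{cosh}) the function equals
$2c^{3/2}x(x+4c)^{-1/2}e^{x^{2}/4-cx/2}\cosh\zeta_{1}$. Its logarithmic
derivative is at least
\[
1/x+x/2-c/2-1/(8c)+\zeta_{1}'\tanh\zeta_{1}.
\]
Let $x\geq1/c$. Then $\zeta_{1}'>0$. Also $\zeta_{1}\geq0$, because
$\artanh\tau\leq\tau/(1-\tau^{2})=\tau(x+4c)/(4c)$ while
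$x\Delta/4=\tau x(x+4c)/4$. The display is then at least
$\sqrt{2}-c/2-1/(8c)>0$.

Let $x<1/c$. If $\zeta_{1}'(x)\leq0$, then $\zeta_{1}$ has been decreasing from
$\zeta_{1}(0+)=0$, so that $\zeta_{1}'\tanh\zeta_{1}\geq0$. Otherwise
$\tanh\zeta_{1}\geq-\tau$ gives
$\zeta_{1}'\tanh\zeta_{1}\geq-\tau^{2}(x+3c)/2\geq-x/2$. In either case the
display is at least $c/2-1/(8c)>0$.
\end{proof}

\begin{lemma}
\label{pos}Let $1.95\leq c\leq2.7$. Put $d_{1}=M_{1}(a)$ if $K=2$, $d_{1}=0$ if
$K\geq3$, and $d_{2}=0$. Then
$I_{-1/2}[(M_{i}-d_{i})\boldsymbol{1}_{(a,\infty)}]\geq0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $x_{0}=4c$, $x_{1}=x_{0}/0.9975$, and $k(t)=te^{-t^{2}/2}$. The terms of
$M_{1}$ and $M_{2}$ that involve $P_{j}$ can be written as
\[
G_{i}=xe^{x^{2}/2}\bar{u}^{K-2}\pi_{i},\qquad
\pi_{1}=c\,k(u)/\Delta,\qquad\pi_{2}=c^{2}e^{-u^{2}/2}/(u^{2}\Delta).
\]
Both $\pi_{i}$ decrease on $[a,\infty)$, since $u(a)>1$. We have
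$\bar{P}_{K}/P_{K}\leq e^{-x^{2}/2}$, and $N_{j}/P_{j}$ is nonincreasing in $j$.
Hence
\begin{equation}
M_{i}\geq G_{i}(1-e^{-x^{2}/2}-\theta),\qquad\theta=N_{-1}/P_{-1}. \label{lower}
\end{equation}
For $x>x_{0}$ put $\sigma=\tilde{\Delta}/x=\sqrt{1-4c/x}$ and
$\bar{\sigma}=\Delta/x=\sqrt{2-\sigma^{2}}$. Then $v=2c/(1+\sigma)$,
$u=2c/(1+\bar{\sigma})$, and $uv\geq c^{2}$. The point $x_{1}$ corresponds to
$\sigma=0.05$. With
\[
h=(v^{2}-u^{2})/(2c^{2})=2(1+\sigma)^{-2}-2(1+\bar{\sigma})^{-2}
\]
we obtain
\begin{equation}
\theta=\frac{\bar{\sigma}}{\sigma}\cdot\frac{v}{u}\,e^{-c^{2}h}
\left(1+\frac{k(\bar{v})}{k(v)}\right),\qquad
\frac{k(\bar{v})}{k(v)}=\frac{1+\sigma}{1-\sigma}\,e^{-x^{2}\sigma/2}\leq1 .
\label{theta}
\end{equation}
Since $\log(v/u)\leq(v^{2}-u^{2})/(2uv)\leq h$ and $c^{2}>3.8$, we have
$(v/u)e^{-c^{2}h}\leq e^{-2.8h}$.

Step 1: We show that $M_{i}\geq cG_{i}/(3x)$ for $x\geq x_{1}$.

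Suppose first that $0.05\leq\sigma\leq1/2$. Then
$\log\bar{\sigma}+5.6(1+\bar{\sigma})^{-2}\leq1.385$. The derivative of
$\log\sigma+5.6(1+\sigma)^{-2}$ has the sign of the convex function
$(1+\sigma)^{3}-11.2\sigma$, which changes sign once on $(0,1/2)$, from plus to
minus. The minimum is therefore taken at an endpoint, and it exceeds $1.795$.
Moreover, $x^{2}/2>30$ gives $k(\bar{v})/k(v)<0.25$. Thus
$\theta\leq1.25e^{-0.41}<0.83$. As $c/(3x)\leq1/12$, the claim follows from
(\ref{lower}).

Suppose next that $\sigma\geq1/2$, that is, $\omega=c/x\leq3/16$. By convexity,
$\log(\bar{\sigma}/\sigma)=\artanh(4\omega)\leq5.2\omega$. From
$v-u=(u^{2}+v^{2})/x\geq2c^{2}/x$ and $u+v\geq2c$ we get $h\geq2\omega$. Hence
\[
\theta+e^{-x^{2}/2}\leq e^{-0.4\omega}+\omega^{-1}e^{-x^{2}/4}+e^{-x^{2}/2}
\leq(1-0.38\omega)+0.01\omega ,
\]
where we used $x^{2}/4\geq0.95/\omega^{2}$. This again proves the claim.

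Step 2: Put $L_{i}=\bar{u}(a)^{K-2}\pi_{i}(x_{0})e^{x_{0}^{2}/2}$. We bound $d_{1}$
for $K=2$. The function $\eta=e^{x^{2}/2}\pi_{1}$ has logarithmic derivative at
least $x-c/2-1/x$, because $uu'\leq c/2$. It is therefore increasing on
$[a,\infty)$, and $\eta(a)\leq(8/7)e^{-1.625c^{2}}L_{1}$. Since
$\bar{P}_{-1}(a)/P_{-1}(a)<0.01$,
\begin{equation}
d_{1}\leq1.01\,a\,\eta(a)\leq0.0024\,aL_{1}. \label{d1}
\end{equation}
For $x\geq x_{1}$, Step 1 gives $M_{1}\geq c\eta/3\geq cL_{1}/3>d_{1}$. Thus, for
every $K\geq2$ and $i=1,2$, we have $M_{i}-d_{i}\geq0$ on $[x_{1},\infty)$. By
Lemma \ref{mono} the same holds on $(a,x_{0})$.

Step 3: Put $s=x^{2}-x_{0}^{2}$ and $S=x_{1}^{2}-x_{0}^{2}<0.0804c^{2}$. We claim
that on $(a,x_{1})$, except at $x_{0}$,
\begin{equation}
M_{i}-d_{i}\geq\underline{M}:=L_{i}\,x\left[0.94\,e^{s/2}\boldsymbol{1}(-6<s<0)
-Bs^{-1/2}\boldsymbol{1}(0<s<S)\right], \label{under}
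\end{equation}
where $B=39c\,e^{-1.429c^{2}}$. [Note that $a^{2}-x_{0}^{2}<-6$.] On $(a,x_{0})$
we have $G_{i}\geq L_{i}xe^{s/2}$, so the claim follows from (\ref{lower}),
(\ref{d1}), Step 2, and $0.0024e^{3}<0.05$.

On $(x_{0},x_{1})$ the terms of $M_{i}$ involving $P_{j}$ and $\bar{P}_{j}$ sum to
at least $d_{i}$, by Lemma \ref{mono} and $P_{K}\geq\bar{P}_{K}$. Since
$\bar{v}<2.2c<\bar{u}(a)$ there, the term involving $N_{j}$ is at most
$L_{i}xe^{S/2}\theta$ in absolute value. In (\ref{theta}) we now have $h\geq1.47$,
$v/u\leq1+\sqrt{2}$, and
$\bar{\sigma}/\sigma=\bar{\sigma}^{2}x/\sqrt{s}\leq2x_{1}/\sqrt{s}$. Hence
$e^{S/2}\theta\leq B/\sqrt{s}$, which proves (\ref{under}).

Step 4: By Steps 2 and 3 it suffices to show that $I_{-1/2}[\underline{M}](y)\geq0$,
where $\underline{M}$ is extended by zero. This is obvious for $y\leq x_{0}$. For
$x_{0}<y\leq x_{1}$, Jensen's inequality gives
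\[
\frac{I_{-1/2}[\underline{M}](y)}{L_{i}}
\geq\frac{0.94}{2}\int_{0}^{6}\frac{e^{-t/2}}{\sqrt{S+t}}\,dt-\frac{\pi B}{2}
\geq\frac{0.89}{\sqrt{S+2}}-\frac{\pi B}{2}.
\]
The right-hand side is positive, because $(\pi B/2)\sqrt{0.0804c^{2}+2}$ is
decreasing in $c$ and is less than $0.8$ at $c=1.95$.

For $y>x_{1}$ the ratio $q(x)=((x_{1}^{2}-x^{2})/(y^{2}-x^{2}))^{1/2}$ decreases
in $x$. As $\underline{M}$ is nonnegative to the left of $x_{0}$ and nonpositive
to the right, we get
$I_{-1/2}[\underline{M}](y)\geq q(x_{0})I_{-1/2}[\underline{M}](x_{1})\geq0$.
\end{proof}

\bigskip

\noindent\textbf{Proof of Theorem \ref{single}: }Let
$R(z)=\bPhi(u(z))+\bPhi(\bar{u}(z))$, so that $A=1-R$ on $(0,4c]$. Define
\[
J(z)=-\frac{R'(z)}{\phi(z+c)},\qquad
H_{\ell}(z)=R(\ell)+J(\ell)\left(\bPhi(z+c)-\bPhi(\ell+c)\right).
\]
The function $H_{\ell}$ is decreasing on $\mathbb{R}$ and tangent to $R$ at
$\ell$. By (\ref{cosh}) with $j=2$,
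\[
J(z)=2ce^{c^{2}/2}\,\beta(z)\cosh\zeta_{2}(z),\qquad
\beta(z)=e^{z^{2}/4+cz/2}/\Delta(z),
\]
where $2ce^{c^{2}/2}<26.76$.

Step 1: We show that $H_{\ell}\geq\max(R,\varepsilon(c))$ on $[0,\infty)$.

We have $\zeta_{2}(1)>0.04$, and $\zeta_{2}'>0$ on $[1,\infty)$. Hence
$(\log J)'\geq(z+c)/2-1/z>0$ on $[1,\infty)$. On $[0.1,1]$ the log-convex function
$\beta$ is at most $\max(\beta(0.1),\beta(1))<1.241$, and
$|\zeta_{2}|\leq\max(z\Delta/4,2\artanh\tau)<0.75$. Thus $J<43.1$ on $[0.1,1]$,
whereas $J(1.3)>44.6$. Consequently $J\leq J(\ell)$ on $[0.1,\ell]$ and
$J\geq J(\ell)$ on $[\ell,\infty)$. Since
$(H_{\ell}-R)'=(J(z)-J(\ell))\phi(z+c)$, we get $H_{\ell}\geq R$ on
$[0.1,\infty)$.

Next, $\partial_{\ell}H_{\ell}(z)=J'(\ell)(\bPhi(z+c)-\bPhi(\ell+c))$. Hence
$H_{\ell}(0.1)$ increases in $\ell$ and $H_{\ell}(\infty)$ decreases in $\ell$.
From $R(1.3)>0.150$ and $\bPhi(0.1+c)-\bPhi(1.3+c)>0.0191$ we obtain
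$H_{\ell}(0.1)>1$, so that $H_{\ell}\geq R$ on $[0,0.1]$ as well. From
$R(3)>0.088$, $|R'(3)|<0.018$, and $\bPhi(t)\leq\phi(t)/t$ we obtain
$H_{\ell}(\infty)>0.084$. Finally, $\varepsilon(c)<0.078$.

Step 2: By symmetry and upper semicontinuity we may assume $0<\rho\leq1$ and
$\lambda\geq\ell$. Put $Q=\xi-\rho U$, $Y=Q/\rho$, $\kappa^{2}=\rho^{-2}-1$, and
$\delta=c(1/\rho-1)$. Then $Q\sim N(\lambda,1-\rho^{2})$ is independent of $U$, and
\[
W=\frac{U^{2}(Y+U)^{2}}{Y^{2}+\kappa^{2}U^{2}}.
\]
The conditional probability of $W>c^{2}$ given $Y$ depends only on $|Y|$. If
$|Y|>4c$, it is at most $\varepsilon(c)$ by (\ref{far}). If $|Y|\leq4c$, it is at
most $R(|Y|+\delta)$ by Lemma \ref{shift} below. By Step 1 it is in both cases at
most $H_{\ell}(|Y|+\delta)\leq H_{\ell}(Y+\delta)$.

Now $Y+\delta+c=(Q+c)/\rho$, and $E\bPhi((Q+c)/\rho)=\bPhi(\lambda+c)$. Therefore
\[
1-p(\rho,\lambda;c)\leq EH_{\ell}(Y+\delta)=H_{\ell}(\lambda)
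\leq H_{\ell}(\ell)=R(\ell),
\]
with equality throughout for $\rho=1$ and $\lambda=\ell$. $\ \blacksquare$

\begin{lemma}
\label{shift}Let $0\leq y\leq4c$, and let $\kappa$ and $\delta$ be as above. If
$t^{2}(y+t)^{2}>c^{2}(y^{2}+\kappa^{2}t^{2})$, then
$t(y+\delta+t)>c(y+\delta)$.
\end{lemma}

\begin{proof}
Since $t(y+t)\geq-y^{2}/4\geq-cy$, the hypothesis implies
$g:=t(y+t)-cy>0$. Put $w=c-t$, so that $t^{2}=g+wy$. As
$c^{2}\kappa^{2}=\delta(\delta+2c)$, the hypothesis reads
\begin{equation}
g^{2}+2cyg>\delta(\delta+2c)(g+wy). \label{hyp}
\end{equation}
The assertion is $g>w\delta$. Suppose that $g\leq w\delta$. Then $w>0$ and
$y+\delta\geq t^{2}/w\geq w-2c$. It follows that
\[
g^{2}\leq w\delta g\leq(2c+\delta+y)\delta g\leq\delta(\delta+2c)g+\delta^{2}wy,
\qquad 2cyg\leq2c\delta wy .
\]
Adding these two inequalities contradicts (\ref{hyp}).
\end{proof}

\section*{References}

\begin{description}
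\item Angrist, J. and Koles\'{a}r, M. (2024). One instrument to rule them all: The
bias and coverage of just-ID IV. \emph{Journal of Econometrics} 240, 105398.

\item Dufour, J.-M. (1997). Some impossibility theorems in econometrics with
applications to structural and dynamic models. \emph{Econometrica} 65, 1365--1387.

\item Dynkin, E. B. (1963). The optimum choice of the instant for stopping a Markov
process. \emph{Soviet Mathematics Doklady} 4, 627--629.

\item Lee, D. S., McCrary, J., Moreira, M. J. and Porter, J. (2020). Valid
$t$-ratio inference for IV. arXiv:2010.05058.

\item Lee, D. S., McCrary, J., Moreira, M. J. and Porter, J. (2022). Valid
$t$-ratio inference for IV. \emph{American Economic Review} 112, 3260--3290.

\item Lee, D. S., McCrary, J., Moreira, M. J., Porter, J. and Yap, L. (2023). What
to do when you can't use `1.96' confidence intervals for IV. NBER Working Paper
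31893.

\item Moreira, M. J. (2003). A conditional likelihood ratio test for structural
models. \emph{Econometrica} 71, 1027--1048.

\item P\"{o}tscher, B. M. and Schneider, U. (2010). Confidence sets based on
penalized maximum likelihood estimators in Gaussian regression. \emph{Electronic
Journal of Statistics} 4, 334--360.

\item Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with
weak instruments. \emph{Econometrica} 65, 557--586.

\item Stock, J. H. and Yogo, M. (2005). Testing for weak instruments in linear IV
regression. In D. W. K. Andrews and J. H. Stock (eds.), \emph{Identification and
Inference for Econometric Models}, 80--108. Cambridge University Press.
\end{description}

\end{document}
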